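\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\can}{2^{\N}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\subjclass[2020]{46E15, 47L10 (primary); 03E50, 46B26, 46M15, 54G12 (secondary).}

\begin{document}

\title[Few operators relative to posets and Banach categories]{$C(K)$-spaces with few operators relative to posets and Banach categories}
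\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acuaviva proved that any poset which embeds into $\wp(\cc)$ describes the operators between suitable spaces $C_0(K_\A)$ induced by almost disjoint families, modulo operators factoring through $c_0$. We replace the scalars in this theorem by the morphisms of a Banach category. In ZFC the coefficients may be taken, for instance, in any strongly closed unital subalgebra of $\BB(c_0)$. Under the Continuum Hypothesis we determine exactly which Banach categories with at most $\cc$ objects occur; the case of one object answers a question of Koszmider and Laustsen under this hypothesis. The validity of our criterion is equivalent to the Continuum Hypothesis, and it fails for $\cc^+$ objects. Under $\Diamond$ and $2^{\aleph_1}=\aleph_2$, the posets which occur are precisely those of cardinality at most $2^\cc$.
\end{abstract}

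\maketitle

\section{Introduction and main results}

A Banach space has few operators if each operator on it differs from a multiple of the identity by a small operator. Such spaces were found by Shelah and Stepr\=ans \cite{SS}, by Gowers and Maurey \cite{GM} and by Argyros and Haydon \cite{AH}, with ``small'' meaning of separable range, strictly singular and compact, respectively. The next problem is to decide which algebras can take the place of the scalars. For the compact operators many algebras are known to occur \cite{Mot,LS}, and some are known not to \cite{AA}.

We study this problem for spaces of continuous functions. A family $\A$ of infinite subsets of $\N$ is \emph{almost disjoint} if its members have pairwise finite intersections. The closed linear span $X_\A\subseteq\ell_\infty$ of $c_0$ and $\{1_A:A\in\A\}$ is then the algebra $C_0(K_\A)$, where $K_\A$ is the Mr\'owka space of $\A$. An operator into $X_\A$ factors through $c_0$ if and only if it has separable range \cite[Lemma 22]{KL}. We write
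\[
 \QQ(X,Y)=\BB(X,Y)/\mathscr X(X,Y),\qquad \QQ(X)=\QQ(X,X),
\]
where $\mathscr X$ is the ideal of operators with separable range.

Koszmider \cite{Kos} obtained a family $\A$ with $\QQ(X_\A)$ one-dimensional under the Continuum Hypothesis ($\CH$). Koszmider and Laustsen \cite{KL} did so in ZFC, and asked which unital Banach algebras have the form $\QQ(X_\A)$ \cite[Question 46]{KL}. Acuaviva \cite[Theorem 1.1]{Acu} extended their theorem to families of spaces. For each poset $\PP$ which order-embeds into $\wp(\cc)$, he found uncountable almost disjoint families $(\A_p)_{p\in\PP}$ and a commuting system of isometric algebra homomorphisms $\iota_{p,q}\colon X_{\A_p}\to X_{\A_q}$ $(p\le q)$ such that $\QQ(X_{\A_p},X_{\A_q})$ is spanned by the class of $\iota_{p,q}$ if $p\le q$, and is zero otherwise. He deduced that countable products of matrix algebras, incidence algebras and copies of $\BB(c_0)$ have the form $\QQ(X_\A)$ \cite[Theorem 1.5]{Acu}.

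Our aim is to find out how far the theorem on posets can be taken, both in the spaces of morphisms and in the order. Scalars are real until Section~\ref{sec:app}, where the complex case is deduced.

\begin{definition}
A \emph{Banach category} $\CC$ consists of a non-empty set $O$ of objects, Banach spaces $\CC(x,y)$ of morphisms from $x$ to $y$, an associative bilinear composition satisfying $\norm{a'a}\le\norm{a'}\norm a$, and identities $1_x$ of norm one. Subcategories are required to be closed. We call $\CC$ \emph{separable} if $O$ is countable and every $\CC(x,y)$ is separable.
\begin{itemize}
\item A \emph{representation} of $\CC$ is a uniformly bounded family of linear maps $\pi\colon\CC(x,y)\to\BB(c_0)$ preserving identities and composition. It is \emph{faithful} if each of these maps is injective.
\item A faithful representation is \emph{regular} if the image of the closed unit ball of each $\CC(x,y)$, with the strong operator topology, is analytic and contains the barycentre of every Borel probability measure on it.
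\item $\CC$ is \emph{locally representable} if each separable subcategory has a faithful representation.
\item $\CC$ is \emph{realisable} if there are uncountable almost disjoint families $(\A_x)_{x\in O}$ and linear bijections $\CC(x,y)\to\QQ(X_{\A_x},X_{\A_y})$ which preserve composition and, together with their inverses, are uniformly bounded.
\end{itemize}
\end{definition}

Unital Banach algebras are the Banach categories with one object. A faithful representation is regular whenever the images of the unit balls are strongly closed. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\CC$ be a Banach category which satisfies one of these conditions:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\CC$ has countably many objects and a regular representation;
\item $\CH$ holds, $\CC$ has at most $\cc$ objects, every $\CC(x,y)$ has density at most $\cc$, and $\CC$ is locally representable.
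\end{enumerate}
Then there are a constant $C'$ and almost disjoint families $\A_{x,s}$ $(x\in O,\ s\subseteq\cc)$ of cardinality $\cc$, increasing in $s$, such that the spaces $X_{x,s}=C_0(K_{\A_{x,s}})$ have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $s\setminus t$ is countable, there are linear bijections
\[
 \rho_{s,t}\colon\CC(x,y)\to\QQ(X_{x,s},X_{y,t}),\qquad \norm a\le\norm{\rho_{s,t}(a)}\le C'\norm a .
\]
They satisfy $\rho_{t,t'}(a')\rho_{s,t}(a)=\rho_{s,t'}(a'a)$.
\item If $s\setminus t$ is countable, $\rho_{s,t}(1_x)$ is the class of an isomorphic embedding. If $s\subseteq t$, it is the class of the inclusion $X_{x,s}\subseteq X_{x,t}$, which is an isometric algebra homomorphism.
\item If $s\setminus t$ is uncountable, every operator $X_{x,s}\to X_{y,t}$ factors through $c_0$.
\end{enumerate}
\end{theorem}

Acuaviva's theorem on posets is recovered from case (A) by taking $\CC=\R$ and using only the sets $\kappa\times\cc\subseteq\cc\times\cc$, where $\kappa\subseteq\cc$. The next result shows that none of the four requirements in (B) can be omitted.

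\begin{theorem}\label{th:char}
Every realisable Banach category is locally representable, and its spaces of morphisms have density at most $\cc$. The following statements are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the converse holds for all Banach categories with at most $\cc$ objects;
\item the converse holds for all unital Banach algebras;
\item the Continuum Hypothesis.
\end{enumerate}
In ZFC, the converse fails for a Banach category with $\cc^+$ objects.
\end{theorem}

Thus, under $\CH$, \emph{a unital Banach algebra is isomorphic to $\QQ(C_0(K_\A))$ for some $\A$ if and only if it has density at most $\cc$ and all its separable subalgebras act faithfully on $c_0$}. This is a complete answer to \cite[Question 46]{KL} under $\CH$. It has a Boolean precedent in the theorem of Baumgartner and Weese \cite{BW} that, under $\CH$, every Boolean algebra of cardinality at most $\cc$ is the partition algebra of a maximal almost disjoint family.

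We turn to the hypothesis on the order. Call a poset $\PP$ \emph{realisable} if there are uncountable almost disjoint families $(\A_p)_{p\in\PP}$ and isomorphic embeddings $\iota_{p,q}\colon X_{\A_p}\to X_{\A_q}$ $(p\le q)$ such that $\iota_{q,q'}\iota_{p,q}-\iota_{p,q'}$ factors through $c_0$ for $p\le q\le q'$, and $\QQ(X_{\A_p},X_{\A_q})$ is spanned by the class of $\iota_{p,q}$ if $p\le q$ and is zero otherwise.

\begin{theorem}\label{th:posets}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume $\Diamond$. Then every poset of cardinality at most $\aleph_2$ is realisable. If also $2^{\aleph_1}=\aleph_2$, a poset is realisable if and only if its cardinality is at most $2^\cc$.
\item In ZFC, a poset with a greatest element is realisable with $\iota_{q,q'}\iota_{p,q}=\iota_{p,q'}$ for all $p\le q\le q'$ if and only if it order-embeds into $\wp(\cc)$.
\end{enumerate}
\end{theorem}

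Both assumptions in (i) hold in the constructible universe. The ordinal $\cc^++1$ does not embed into $\wp(\cc)$. Hence (i) covers posets outside the range of \cite{Acu}, and by (ii) one cannot ask for exact commutativity in (i).

We keep the general plan of \cite{KL}, which goes back to Mr\'owka \cite{Mro}: operators are coded by matrices, unwanted matrices are rejected by sets chosen inside a closed almost disjoint family, and a dichotomy from \cite{EKM} makes exceptional sets countable. The dependence on $s$ is arranged as in \cite{Acu}. The main additional device is a random labelling of a tree, which makes the prescribed morphisms act and allows us to recover a morphism from any matrix that cannot be rejected.

\section{Organisation and notation}

Operators are bounded and linear, and $[T]$ is the class of $T$ modulo $\mathscr X$. ``Almost all'' means all but countably many. The unit vectors of $c_0(\Gamma)$ are denoted by $\delta_\gamma$. The norm of a matrix is the supremum of the $\ell_1$-norms of its rows; a matrix of finite norm acts on bounded functions, and operators on $c_0(\Gamma)$ are identified isometrically with their matrices. We write $2^n$ for the set of binary sequences of length $n$, $|c|$ for the length of a sequence $c$, and $g|n$ for the initial segment of $g\in\can$ of length $n$.

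For $f\in X_\A$ and $A\in\A$, put $f(A)=\lim_{n\in A}f(n)$. The map $f\mapsto(f(A))_{A\in\A}$ identifies $X_\A/c_0$ isometrically with $c_0(\A)$.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:tree} develops the labellings. Theorems~\ref{th:main}, \ref{th:char} and \ref{th:posets} are proved in Sections~\ref{sec:main}, \ref{sec:char} and \ref{sec:posets}. Section~\ref{sec:app} contains examples and treats complex scalars.

\section{Preliminary results}\label{sec:prelim}

\subsection{Operators between the spaces \texorpdfstring{$X_\A$}{XA}}
Let $\A$ and $\B$ be almost disjoint families. The next two lemmas are essentially known; compare \cite{KL}.

\begin{lemma}\label{l:proj}
If $\A_0\subseteq\A$ is countable, there is a projection $P$ of $X_\A$ onto $X_{\A\setminus\A_0}$ such that $\norm P\le2$, $\ker P$ is isometric to $c_0(\A_0)$, and $(Pf)(A)=f(A)$ for $A\in\A\setminus\A_0$.
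\end{lemma}

\begin{proof}
Choose pairwise disjoint sets $A'\subseteq A$ $(A\in\A_0)$ with $A\setminus A'$ finite, and put $Pf=f-\sum_{A\in\A_0}f(A)1_{A'}$.
\end{proof}

\begin{lemma}\label{l:basic}
There are only $\cc$ operators from $X_\A$ to $\ell_\infty$. For an operator $T\colon X_\A\to X_\B$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix $M(k,n)=(T1_{\{n\}})(k)$ satisfies $\norm M\le\norm T$, and $T1_A=M1_A$ for almost all $A\in\A$.
\item $T$ has separable range if and only if there are countable sets $\A_0,\B_0$ such that $(T1_A)(B)=0$ for all $A\in\A\setminus\A_0$ and $B\in\B\setminus\B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of $c_0$ in $X_\A^*$ is $\ell_1(\A)$, so $|X_\A^*|=\cc$. An operator into $\ell_\infty$ is a sequence of functionals, which gives the first assertion. In (a) the estimate is clear, and each coordinate of $T-M$ annihilates $c_0$, so it vanishes on almost all $1_A$. In (b), necessity holds because separable subspaces of $c_0(\B)$ are supported on countable sets. For sufficiency, the range of $T$ lies in the closed span of $X_{\B_0}$ and $T(X_{\A_0})$.
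\end{proof}

\subsection{Analytic sets and measures}
The first lemma is a form of the dichotomy of van Engelen, Kunen and Miller \cite{EKM}.

\begin{lemma}\label{l:ekm}
Let $R\subseteq\can\times\can$ be analytic and disjoint from $W\times W$, where $|\can\setminus W|<\cc$. Then $R$ is disjoint from $W'\times W'$ for a cocountable set $W'\subseteq\can$.
\end{lemma}

\begin{proof}
Call a set small if it satisfies the conclusion; small sets form a $\sigma$-ideal. Suppose that $R$ is not small, and write it as a continuous image of $\N^\N$. Deleting all basic open sets with small image leaves a non-empty closed set $H$, in which no non-empty relatively open set has small image. Hence $H$ has no isolated points, and the pairs in $H^2$ whose images have the same first coordinate, or the same second coordinate, form a closed nowhere dense set. Mycielski's theorem \cite[19.1]{Kec} gives a Cantor set in $H$, no two distinct points of which form such a pair. Fewer than $\cc$ of its points have an image outside $W\times W$, a contradiction.
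\end{proof}

\begin{lemma}\label{l:meas}
Let $\mu_k$ be signed measures on a compact metric space such that $\mu_k\to\mu$ and $|\mu_k|\to\nu$ in the weak$^*$ topology. If $f$ is a bounded Borel function and $\Delta$ is its set of points of discontinuity, then
\[
 \limsup_k\Bigl|\int f\,d\mu_k-\int f\,d\mu\Bigr|\le2\norm f_\infty\,\nu(\Delta).
\]
\end{lemma}

\begin{proof}
For a continuous function $\psi$, the upper semicontinuous envelope $h$ of $|f-\psi|$ satisfies $h\le|f-\psi|+2\norm f_\infty1_\Delta$ and $\limsup_k\int h\,d|\mu_k|\le\int h\,d\nu$. Since $|\mu|\le\nu$, the left-hand side is at most $2\int|f-\psi|\,d\nu+2\norm f_\infty\nu(\Delta)$. The first term can be made arbitrarily small.
\end{proof}

\section{Labellings of a tree}\label{sec:tree}

\subsection{The tree and its labellings}
Define finite sets of sequences by $N^0=\{\emptyset\}$ and
\[
 N^n=\{p^\frown(\varepsilon,c,\sigma,l): p\in N^{n-1},\ \varepsilon\in\{0,1\},\ c\in2^n,\ \sigma\in\{\pm1\},\ 1\le l\le L_n\},
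\]
where $L_n=4^n|N^{n-1}|$. Our almost disjoint families will live on the countable tree $N=\bigcup_nN^n$. For $z\in\can$, which we call a \emph{branch}, let $N_z$ consist of the nodes whose sequence of $\varepsilon$-coordinates is an initial segment of $z$. The sets $N_z$ are almost disjoint. For $f\in\ell_\infty(N)$, $p\in N^{n-1}$, $c\in2^n$ and $g\in\can$, put
\[
 Df(p,c)=\frac1{L_n}\sum_{\varepsilon,\sigma,l}\sigma f\bigl(p^\frown(\varepsilon,c,\sigma,l)\bigr),\qquad (D_gf)(p)=Df(p,g|n).
\]
The operator $D_g$ on $\ell_\infty(N)$ has norm at most $4$ and maps $c_0$ into $c_0$.

Let $I$ be a countably infinite set of \emph{labels}, and let $*\notin I$. Scalars and matrix rows indexed by $*$ are always understood to be zero.

\begin{definition}
A \emph{rule} $r$ assigns to every non-empty finite binary sequence $c$ an operator $r(c)$ on $c_0(I)$ of norm at most $1/4$. A \emph{scheme} consists of $I$ and a family $(r_{m,h})_{m,h\in\N}$ of rules. Its \emph{admissible rules} are those of the form
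\[
 r(c)=r_{m,h_{|c|}}(c),\qquad\text{where } m\in\N\text{ and }h_n\to\infty .
\]
A \emph{labelling over} $z$ is a map $\phi\colon N\to I\cup\{*\}$ whose support $\{p:\phi(p)\ne*\}$ lies in $N_z$. Write $1_{\phi=j}$ for the indicator of $\phi^{-1}(j)$. We call $\phi$ \emph{admissible} if there is an admissible rule $r$ such that
\begin{equation}\label{e:adm}
 \lim_{|p|\to\infty}\ \max_{c\in2^{|p|+1}}\bigl|D1_{\phi=j}(p,c)-r(c)_{\phi(p),j}\bigr|=0\qquad(j\in I),
\end{equation}
and \emph{full} if it takes every value in $I$ infinitely often.
\end{definition}

Fix a scheme for the rest of this section. Changing finitely many values in $N_z$ does not affect admissibility. In particular, finitely supported labellings over $z$ are admissible.

For a rule $r$, let $r(c)^\pm$ be the entrywise positive and negative parts of $r(c)$. For $\lambda\in\mathbb C$, put
\[
 r^\lambda(c,1)=r(c)^++\lambda r(c)^-,\qquad r^\lambda(c,-1)=(1+\lambda)r(c)^-.
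\]
These matrices have norm at most $(1+|\lambda|)/4$, and their difference is $r(c)$.

Suppose that we are given $\lambda\in[0,1]$, nodes $p_k\in N_z$ with $0<|p_1|<|p_2|<\cdots$, and labels $i_k$. We define a \emph{random labelling} $\phi$ over $z$, level by level. The root receives $*$. Given the values on $N^{n-1}$, the nodes $p^\frown(\varepsilon,c,\sigma,l)\in N^n\cap N_z$ independently receive the label $j$ with probability $r^\lambda(c,\sigma)_{\phi(p),j}$, and $*$ with the remaining probability. If some $p_k$ lies in $N^n$, its value is then overwritten by $i_k$.

\begin{lemma}\label{l:random}
If $r$ is admissible, then $\phi$ is almost surely admissible. In particular, there is a full admissible labelling over every branch.
\end{lemma}

\begin{proof}
Fix $j$. Before the overwriting at level $n$, the difference in \eqref{e:adm} for $p\in N^{n-1}$ and $c\in2^n$ has conditional mean zero and conditional variance at most $1/L_n$. The sum of the squares of all these differences therefore has expectation at most $\sum_n2^n|N^{n-1}|/L_n<\infty$, so they tend to zero almost surely. The overwriting changes each of them by at most $1/L_n$. For the last assertion, let $(i_k)$ list every label infinitely often.
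\end{proof}

\subsection{Rejection}
Let $M$ be an $N\times N$ matrix of finite norm, and let $\emptyset\ne J\subseteq I$.

\begin{definition}
A \emph{block} is a finite family $\beta=(\phi_z)_{z\in F}$, where $F\subseteq\can$ and $\phi_z$ is an admissible labelling over $z$, such that the supports are pairwise disjoint and some $\phi_z$ is full. The elements of $F$ are the \emph{branches} of $\beta$. Let $\phi_\beta$ agree with each $\phi_z$ on its support and be $*$ elsewhere, and put $A_{\beta,i}=\phi_\beta^{-1}(i)$.

A function $f\in\ell_\infty(N)$ \emph{fits} $\beta$ if there are scalars $(b_i)_{i\in I}$ such that $f(p)-b_{\phi_\beta(p)}\to0$ along $\bigcup_{z\in F}N_z$. The block \emph{rejects} $(M,J)$ if $M1_{A_{\beta,j}}$ does not fit $\beta$ for some $j\in J$.

Given $b\in\R^{I\times J}$, we say that $M$ \emph{acts as $b$ on} $W\subseteq\can$ if
\begin{equation}\label{e:acts}
 \lim_{p\in N_{z'}}\bigl((M1_{\phi=j})(p)-b_{\phi(p),j}\bigr)=0
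\end{equation}
for all $z,z'\in W$, all admissible labellings $\phi$ over $z$, and all $j\in J$.
\end{definition}

If $f$ fits $\beta$, then $b_i$ is the limit of $f$ along $A_{\beta,i}$. It follows that the functions which fit $\beta$ form a closed subspace.

\begin{lemma}\label{l:reject}
Suppose that $|\can\setminus W|<\cc$ and that no block with branches in $W$ rejects $(M,J)$. Then there is $b\in\R^{I\times J}$ such that $M$ acts as $b$ on $W$, and also on a cocountable subset of $\can$.
\end{lemma}

\begin{proof}
Let $j\in J$, and let $\phi$ be admissible over $z\in W$. We first show that
\begin{equation}\label{e:cross}
 M1_{\phi=j}\to0\quad\text{along }N_{z'}\qquad(z'\in W\setminus\{z\}).
\end{equation}
Take $z''\in W\setminus\{z,z'\}$ and a full admissible labelling $\psi$ over $z''$ whose support misses $N_z$. Consider the block made of $\psi$ and the empty labelling over $z'$, and the block obtained by adding $\phi$ to it. Neither rejects $(M,J)$, so both $M1_{\psi=j}$ and $M1_{\psi=j}+M1_{\phi=j}$ tend to zero along $N_{z'}$. This proves \eqref{e:cross}, which is \eqref{e:acts} for $z\ne z'$.

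Now fix $z_0\in W$ and a full admissible labelling $\psi$ over $z_0$. The block $(\psi)$ gives a unique matrix $b$ such that \eqref{e:acts} holds for $\psi$ along $N_{z_0}$. Let $\phi$ be admissible over $z\in W\setminus\{z_0\}$, and obtain $\psi'$ from $\psi$ by erasing the labels on $N_{z_0}\cap N_z$. The erased part is a finitely supported labelling over $z$. By \eqref{e:cross}, the function $M(1_{\psi'=j}+1_{\phi=j})$ is therefore asymptotic to $M1_{\psi=j}$ along $N_{z_0}$ and to $M1_{\phi=j}$ along $N_z$. It fits the block $(\psi',\phi)$, and its behaviour on $N_{z_0}$ shows that the scalars involved are $(b_{i,j})_i$. Hence \eqref{e:acts} holds for $z=z'\ne z_0$. In particular, a full labelling over such a $z$ produces the same matrix $b$, and exchanging the roles of $z$ and $z_0$ settles the remaining case.

Finally, the pairs $(z,z')$ for which \eqref{e:acts} fails for some $\phi$ and $j$ form an analytic set: it is the projection of a Borel set of tuples $(z,z',\phi,m,(h_n),j)$. Lemma~\ref{l:ekm} applies to it.
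\end{proof}

\subsection{Recovering the action of a matrix}
Fix $z\in\can$. Let $p\in N_z$ and $\mathbf c=(c_1,\dots,c_n)$, where $n\ge0$ and $c_d\in2^{|p|+d}$. Define $M_p(\mathbf c)$ to be the sum of $M(p,q)$ over all nodes
\[
 q=p^\frown(\varepsilon_1,c_1,1,l_1)^\frown\cdots{}^\frown(\varepsilon_n,c_n,1,l_n)\in N_z .
\]
These numbers do not depend on the scheme, and $\sum_{\mathbf c}|M_p(\mathbf c)|\le\norm M$. For a rule $r$, put
\[
 \Phi_p(r)=\sum_{\mathbf c}M_p(\mathbf c)\,r(c_1)\cdots r(c_n),
\]
where the empty product is the identity. The terms with $n\ge k$ contribute at most $4^{-k}\norm M$ in norm.

\begin{lemma}\label{l:response}
Suppose that $M$ acts as $b$ on $\{z\}$. Then, for $m\in\N$, $i\in I$ and $j\in J$,
\[
 \lim_{h\to\infty}\ \limsup_{p\in N_z}\bigl|\Phi_p(r_{m,h})_{i,j}-b_{i,j}\bigr|=0 .
\]
\end{lemma}

\begin{proof}
All nodes in this proof belong to $N_z$. We first show that
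\begin{equation}\label{e:resp}
 \lim_p\Phi_p(r)_{i,j}=b_{i,j}\qquad\text{for every admissible rule }r.
\end{equation}
If $q$ extends $p$ by the entries $(\varepsilon_d,c_d,\sigma_d,l_d)$, $1\le d\le n$, where $n\ge0$, let $R_\lambda(p,q)$ be the $(i,j)$ entry of $r^\lambda(c_1,\sigma_1)\cdots r^\lambda(c_n,\sigma_n)$. Otherwise let $R_\lambda(p,q)=0$. The functions
\[
 H_p(\lambda)=\sum_qM(p,q)R_\lambda(p,q)
\]
are holomorphic and bounded by $\norm M$ on the disc $|\lambda|<2$, and $H_p(-1)=\Phi_p(r)_{i,j}$. By Vitali's convergence theorem, \eqref{e:resp} follows once we know that $H_p(\lambda)\to b_{i,j}$ for each $\lambda\in[0,1]$.

Fix such a $\lambda$. Applying \eqref{e:acts} to labellings supported on one node gives $\lim_pM(p,q)=0$ for every $q$. Hence each sequence of nodes tending to infinity has a subsequence $(p_k)$ whose heights $n_k=|p_k|$ are positive and strictly increasing and satisfy
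\[
 \sum_{|q|\le n_{k-1}+k}|M(p_k,q)|<\frac1k,\qquad\sum_{|q|\ge n_{k+1}}|M(p_k,q)|<\frac1k\qquad(k\ge2).
\]
Let $\phi$ be the random labelling determined by $r$, $\lambda$, these nodes and $i_k=i$. By Lemma~\ref{l:random}, \eqref{e:acts} and dominated convergence,
\begin{equation}\label{e:exp}
 \sum_qM(p_k,q)\,\mathbb P(\phi(q)=j)=\mathbb E\,(M1_{\phi=j})(p_k)\longrightarrow b_{i,j}.
\end{equation}
If $q$ extends none of the nodes $p_d$, then $\phi(q)=*$. If $p_d$ is the last one which $q$ extends, then $\mathbb P(\phi(q)=j)=R_\lambda(p_d,q)\le2^{n_d-|q|}$. So for $n_{k-1}+k<|q|<n_{k+1}$, this probability equals $R_\lambda(p_k,q)$ when $q$ extends $p_k$, and is at most $2^{-k}$ when it does not. The left-hand side of \eqref{e:exp} thus differs from $H_{p_k}(\lambda)$ by at most $2/k+2^{-k}\norm M$. This proves \eqref{e:resp}.

If the lemma fails, there are $\eta>0$, integers $h(k)\to\infty$ and nodes $p_k$ with $|p_{k+1}|>|p_k|+k$ and $|\Phi_{p_k}(r_{m,h(k)})_{i,j}-b_{i,j}|>\eta$. Choose an admissible rule $r$ with $r(c)=r_{m,h(k)}(c)$ for $|p_k|<|c|\le|p_{k+1}|$. Then $\norm{\Phi_{p_k}(r)-\Phi_{p_k}(r_{m,h(k)})}\le2\cdot4^{-k}\norm M$, contrary to \eqref{e:resp}.
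\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{The schemes attached to a category}
We choose a constant $C\ge1$ and, for each $\xi<\cc$, a set $G_\xi\subseteq\can$, a subcategory $\CC_\xi$ with a countable set $O_\xi$ of objects, and a faithful representation $\pi_\xi$ of $\CC_\xi$ bounded by $C$. Each $g\in G_\xi$ will code a morphism $a_g$ of $\CC_\xi$ of norm at most one, which does not depend on $\xi$.

In case (A), let $\pi$ be a regular representation, with bound $C$, and let $G\subseteq\can$ be the set of sequences with infinitely many ones. Since $G$ is homeomorphic to $\N^\N$, it splits into relatively clopen copies $G^{x,y}$ of $\N^\N$ $(x,y\in O)$. By analyticity there is a surjection $g\mapsto a_g$ from $G^{x,y}$ onto the closed unit ball of $\CC(x,y)$ such that $g\mapsto\pi(a_g)$ is strongly continuous. Put $G_\xi=G$, $\CC_\xi=\CC$ and $\pi_\xi=\pi$ for all $\xi$.

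In case (B), there is a constant $C$ such that every separable subcategory has a faithful representation bounded by $C$, because any countably many separable subcategories lie in a single one. Let $(a_g)_{g\in\can}$ list all morphisms of norm at most one, each with its source and target. By $\CH$, write $\can$ as an increasing union of countably infinite sets $G_\xi$ $(\xi<\omega_1)$, and enumerate each of them. Let $\CC_\xi$ be the separable subcategory generated by $\{a_g:g\in G_\xi\}$, and let $\pi_\xi$ be any faithful representation of it bounded by $C$.

In both cases put $I_\xi=O_\xi\times\N$. The submatrix of a matrix $b$ with rows in $\{y\}\times\N$ and columns in $\{x\}\times\N$ is denoted by $b^{y,x}$ and called a \emph{corner}. If $g\in G_\xi$ and $a_g\in\CC(x,y)$, let $u_g$ be the operator on $c_0(I_\xi)$ with $u_g^{y,x}=\pi_\xi(a_g)/(4C)$ and all other corners zero. The \emph{$\xi$th scheme} has labels $I_\xi$ and the following rules.
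\begin{enumerate}[label=(\Alph*)]
\item Let $\bar c\in G$ be $c$ followed by ones, and let $V_{m,h}$ be the clopen set of all $g\in\can$ with $g(d)=1$ for some $m<d\le h$. Put $r_{m,h}(c)=1_{V_{m,h}}(\bar c)\,u_{\bar c}$.
\item If one of the first $h$ elements of $G_\xi$ extends $c$, put $r_{m,h}(c)=u_g$, where $g$ is the first such element. Otherwise put $r_{m,h}(c)=0$.
\end{enumerate}
In either case, every admissible rule $r$ satisfies
\begin{equation}\label{e:strong}
 r(g|n)\to u_g\quad\text{strongly as }n\to\infty\qquad(g\in G_\xi).
\end{equation}

Fix objects $x$ and $y$. For a word $w=(g_1,\dots,g_n)$, put $a_w=(4C)^{-n}a_{g_1}\cdots a_{g_n}$ if this composite is defined and goes from $x$ to $y$, and $a_w=0\in\CC(x,y)$ otherwise. For the empty word, $a_w$ is $1_x$ if $x=y$ and is zero otherwise. Thus $\norm{a_w}\le1$, and
\[
 (u_{g_1}\cdots u_{g_n})^{y,x}=\pi_\xi(a_w)
\]
whenever $x,y\in O_\xi$ and $w$ is a word over $G_\xi$. We also write $M_p(w)=M_p(c_1,\dots,c_n)$, where $c_d=g_d|(|p|+d)$.

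\begin{lemma}\label{l:morphism}
Let $x,y\in O_\xi$ and $J=\{x\}\times\N$, and suppose that $M$ acts as $b$ on $\{z\}$ for the $\xi$th scheme. Then $b^{y,x}=\pi_\xi(a)$ for a unique $a\in\CC_\xi(x,y)$, and $\norm a\le\norm M$.

In case \textup{(B)}, let $(p_k)$ be any sequence tending to infinity in $N_z$ such that $\mu(w)=\lim_kM_{p_k}(w)$ exists for each word $w$ over $G_\xi$. Then, summing over these words,
\begin{equation}\label{e:formula}
 \sum_w|\mu(w)|\le\norm M\qquad\text{and}\qquad a=\sum_w\mu(w)a_w .
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from faithfulness.

(A) For $n\ge0$ consider the measure $\mu_{p,n}$ on $(\can)^n$ which has mass $M_p(c_1,\dots,c_n)$ at $(\bar c_1,\dots,\bar c_n)$. Choose $(p_k)$ tending to infinity in $N_z$ so that $\mu_{p_k,n}\to\mu_n$ and $|\mu_{p_k,n}|\to\nu_n$ in the weak$^*$ topology for every $n$. Then $|\mu_n|\le\nu_n$ and $\sum_n\norm{\nu_n}\le\norm M$.

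Fix $i\in I_\xi$ and $j\in J$. The function $f_n(g_1,\dots,g_n)=(u_{g_1}\cdots u_{g_n})_{i,j}$ is continuous on the dense set $G^n$ and bounded by $4^{-n}$. Taking upper limits extends it to a Borel function on $(\can)^n$, with the same bound, which is continuous at each point of $G^n$. We have
\[
 \Phi_p(r_{m,h})_{i,j}=\sum_n\int1_{V_{m,h}^n}f_n\,d\mu_{p,n},
\]
and the $n$th integrand is continuous outside $V_{m,h}^n\setminus G^n$. By Lemma~\ref{l:meas},
\[
 \limsup_k\Bigl|\Phi_{p_k}(r_{m,h})_{i,j}-\sum_n\int_{G^n}f_n\,d\mu_n\Bigr|\le3\sum_n4^{-n}\nu_n(V_{m,h}^n\mathbin\triangle G^n).
\]
The right-hand side tends to zero if we let first $h\to\infty$ and then $m\to\infty$. Lemma~\ref{l:response} now gives, entry by entry,
\[
 b^{y,x}=\sum_n\int_{G^n}\pi(a_w)\,d\mu_n(w).
\]
Apply the barycentre condition to the images of the positive and negative parts of $\mu_n|_{G^n}$ under the continuous map $w\mapsto\pi(a_w)$. It shows that the $n$th integral is $\pi(a_n)$ for some $a_n\in\CC(x,y)$ with $\norm{a_n}\le\norm{\mu_n}$. Take $a=\sum_na_n$.

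(B) A sequence $(p_k)$ as in the statement exists, since there are countably many words. Fix $h$. For large $k$, the first $h$ elements of $G_\xi$ have distinct initial segments of length $|p_k|$. Summing over the words $w=(g_1,\dots,g_n)$ in these $h$ letters, we then have
\[
 \sum_w|M_{p_k}(w)|\le\norm M,\qquad\Phi_{p_k}(r_{m,h})^{y,x}=\sum_wM_{p_k}(w)\pi_\xi(a_w).
\]
As $\norm{\pi_\xi(a_w)}\le4^{-n}$, we may let $k\to\infty$ term by term. Letting $h\to\infty$ and using Lemma~\ref{l:response}, we obtain $\sum_w|\mu(w)|\le\norm M$ and $b^{y,x}=\pi_\xi(\sum_w\mu(w)a_w)$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{th:main}]
We proceed in five steps.

\smallskip
\emph{Step 1: the families.} For each infinite $B\subseteq N$, fix a free ultrafilter $\mathcal U_B$ containing $B$. For a matrix $M$ of finite norm, the formula
\[
 \nu_{M,B}(E)=\lim_{p\to\mathcal U_B}\sum_{q\in E}|M(p,q)|\qquad(E\subseteq N)
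\]
defines a bounded, finitely additive measure. If it vanishes on finite sets, put $Z(M,B)=\{z:\nu_{M,B}(N_z)>0\}$; this set is countable because the sets $N_z$ are almost disjoint. Otherwise put $Z(M,B)=\emptyset$.

List the pairs consisting of an $N\times N$ matrix of finite norm and an object as $(M_\zeta,x_\zeta)_{\zeta<\cc}$, so that each occurs $\cc$ times. At stage $\xi<\cc$ we choose two blocks for the $\xi$th scheme, a \emph{main} and an \emph{auxiliary} one. Obtain $W_\xi$ by removing from $\can$ the branches of all earlier blocks, and all sets $Z(M_\zeta,A_{\beta,i})$ with $\zeta<\xi$ and $\beta$ an earlier block. The sets $W_\xi$ decrease, and $|\can\setminus W_\xi|<\cc$.

Call an index $\zeta<\cc$ \emph{available at $\xi$} if $x_\zeta\in O_\xi$ and some block for the $\xi$th scheme, with branches in $W_\xi$, rejects $(M_\zeta,\{x_\zeta\}\times\N)$. If some available index has not yet been treated, we \emph{treat} the least such index by taking a corresponding rejecting block as the main block. Otherwise the main block is any block with branches in $W_\xi$. The auxiliary block is any block on one further branch in $W_\xi$.

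From now on, ``block'' refers to the blocks just chosen. If $\beta$ has stage $\xi$, write $O_\beta=O_\xi$ and $\pi_\beta=\pi_\xi$. Different blocks have no branch in common, so the infinite sets $A_{\beta,i}$ are almost disjoint. For $s\subseteq\cc$, let $\mathbf B_s$ consist of all main blocks and the auxiliary blocks whose stages lie in $s$. Put
\[
 \A_{x,s}=\{A_{\beta,(x,n)}:\beta\in\mathbf B_s,\ x\in O_\beta,\ n\in\N\}.
\]
Each object lies in $O_\beta$ for almost all $\beta$, so $|\A_{x,s}|=\cc$. Every element of $X_{x,s}$ fits every block, since this is true of $c_0$ and of each $1_{A_{\beta,i}}$.

\smallskip
\emph{Step 2: the prescribed operators.} Let $a\in\CC(x,y)$, write $a=\norm a\,a_g$, and put $T=4C\norm aD_g$. The code $g$ lies in $G_\xi$ for almost all $\xi$. Strong convergence in \eqref{e:strong} means uniform convergence of each column, so \eqref{e:adm} gives
\begin{equation}\label{e:lift}
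 T1_{A_{\beta,(x,n)}}-\sum_k\pi_\beta(a)_{k,n}1_{A_{\beta,(y,k)}}\in c_0\qquad(n\in\N)
\end{equation}
for almost all $\beta$. The series converges in norm, because its terms are disjointly supported and its coefficients tend to zero.

Let $s\setminus t$ be countable. Composing $T$ with a projection from Lemma~\ref{l:proj}, we get an operator $T_a\colon X_{x,s}\to X_{y,t}$ of norm at most $32C\norm a$ which maps $c_0$ into $c_0$ and satisfies \eqref{e:lift} for almost all $\beta\in\mathbf B_s$. By Lemma~\ref{l:basic}(b), the last property determines the class $\rho_{s,t}(a)=[T_a]$. It follows that the maps $\rho_{s,t}$ are linear and preserve composition. They are injective by the same lemma and the faithfulness of the $\pi_\beta$.

If $s\subseteq t$, the inclusion satisfies \eqref{e:lift} for $a=1_x$. If $s\setminus t$ is merely countable, obtain $\A'$ by deleting a countably infinite subfamily from $\A_{x,s\cap t}$. By Lemma~\ref{l:proj}, $X_{\A'}$ has a complement isomorphic to $c_0$ both in $X_{x,s}$ and in $X_{x,s\cap t}$. Its identity therefore extends to an isomorphism of $X_{x,s}$ onto $X_{x,s\cap t}\subseteq X_{x,t}$, which represents $\rho_{s,t}(1_x)$. This proves (2).

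\smallskip
\emph{Step 3: an arbitrary operator.} Let $s,t\subseteq\cc$ be arbitrary, let $T\colon X_{x,s}\to X_{y,t}$ be an operator, and let $M$ be its matrix. Put $J=\{x\}\times\N$. By Lemma~\ref{l:basic}(a) and the last sentence of Step 1, only countably many main blocks reject $(M,J)$. Hence some index $\zeta$ with $(M_\zeta,x_\zeta)=(M,x)$ is never treated. Whenever $\zeta$ is available, a smaller index is treated. So $\zeta$ is available at fewer than $\cc$ stages.

We claim that there is $a\in\CC(x,y)$ with $\norm a\le\norm T$ such that, for all blocks $\beta,\beta'$ outside a countable set and all $A=A_{\beta,(x,n)}$, $B=A_{\beta',(y,k)}$,
\begin{equation}\label{e:claim}
 \lim_{p\to\mathcal U_B}(M1_A)(p)=\begin{cases}\pi_\beta(a)_{k,n}&\text{if }\beta=\beta',\\0&\text{otherwise.}\end{cases}
\end{equation}

In case (A), all stages use the same scheme. Apply Lemma~\ref{l:reject} at a stage where $\zeta$ is not available. Then $M$ acts as some $b$ on a cocountable set, and this set contains the branches of almost all blocks. By Lemma~\ref{l:morphism}, $b^{y,x}=\pi(a)$ with $\norm a\le\norm M\le\norm T$. Summing \eqref{e:acts} over the labellings which make up $\beta$ gives \eqref{e:claim}.

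\smallskip
\emph{Step 4: the claim in case \textup{(B)}.} Choose $\xi_0$ with $\zeta<\xi_0<\omega_1$ such that $x,y\in O_{\xi_0}$ and $\zeta$ is not available at any $\xi\ge\xi_0$. For each such $\xi$, Lemmas~\ref{l:reject} and \ref{l:morphism} show that $M$ acts on $W_\xi$, for the $\xi$th scheme, as a matrix whose $(y,x)$ corner is $\pi_\xi(a^\xi)$, where $\norm{a^\xi}\le\norm T$.

We show that $a^\xi$ is eventually constant. Given $\xi_0\le\xi_1<\dots<\xi_n$, pick $z\in W_{\xi_n}$ and a sequence $(p_k)$ in $N_z$ as in Lemma~\ref{l:morphism} for $G_{\xi_n}$. The same branch and sequence serve for each $\xi_d$. By \eqref{e:formula}, the morphisms $a^{\xi_d}$ are sums of the single series $\sum_w\mu(w)a_w$ over increasing sets of words. Hence
\[
 \sum_{d=1}^{n-1}\norm{a^{\xi_{d+1}}-a^{\xi_d}}\le\norm M .
\]
If $a^\xi$ were not eventually constant, there would be uncountably many disjoint intervals $[\xi,\xi']$ with $a^\xi\ne a^{\xi'}$. Infinitely many of the differences would exceed a fixed positive number in norm, contradicting this estimate. After increasing $\xi_0$, we may thus assume that $a^\xi=a$ for all $\xi\ge\xi_0$.

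Let $\beta,\beta'$ have stages $\xi,\xi'\ge\xi_0$. If $\xi\le\xi'$, the branches of both blocks lie in $W_\xi$, and \eqref{e:claim} follows from \eqref{e:acts} as before. Suppose that $\xi'<\xi$. Every node $q$ lies in $N_z$ for some $z\in W_{\xi'}$. Applying \eqref{e:acts} at stage $\xi'$ to a labelling supported on $q$, we get $\lim_{p\in B}M(p,q)=0$. So $\nu_{M,B}$ vanishes on finite sets. The branches of $\beta$ avoid $Z(M,B)$, whence $\nu_{M,B}(A)=0$. This proves \eqref{e:claim}.

\smallskip
\emph{Step 5: conclusion.} Recall that $T1_A=M1_A$ for almost all $A\in\A_{x,s}$. If $s\setminus t$ is countable, then \eqref{e:lift}, \eqref{e:claim} and Lemma~\ref{l:basic}(b) give $[T]=\rho_{s,t}(a)$. Thus $\rho_{s,t}$ is bijective. The estimate $\norm a\le\norm T$ holds for every representative $T$ of $\rho_{s,t}(a)$, so (1) holds with $C'=32C$.

If $s\setminus t$ is uncountable, choose $\beta\in\mathbf B_s\setminus\mathbf B_t$ outside the countable exceptional sets. Each set $A_{\beta,(y,k)}$ is almost disjoint from all members of $\A_{y,t}$, so every element of $X_{y,t}$ tends to zero along it. Then \eqref{e:claim} gives $\pi_\beta(a)=0$, and hence $a=0$. By \eqref{e:claim} and Lemma~\ref{l:basic}(b), $T$ has separable range. This proves (3).
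\end{proof}

\section{Proof of Theorem \ref{th:char}}\label{sec:char}

\subsection{Necessary conditions}
Every row and column of an operator between spaces $c_0(\Gamma)$ has countable support. Such an operator therefore has separable range if and only if it has countably many non-zero entries.

\begin{lemma}\label{l:functor}
Each class in $\QQ(X_\A,X_\B)$ contains an operator mapping $c_0$ into $c_0$. Passing to the induced operators defines injective contractions $\QQ(X_\A,X_\B)\to\QQ(c_0(\A),c_0(\B))$ which preserve identities and composition.
\end{lemma}

\begin{proof}
Given $T$, choose a countable $\B_0\subseteq\B$ such that $f(B)=0$ for $f\in T(c_0)$ and $B\notin\B_0$. Let $P$ be the corresponding projection from Lemma~\ref{l:proj}. Then $[PT]=[T]$, $PT$ maps $c_0$ into $c_0$, and the operator it induces has norm at most $\norm T$. Finally, an operator mapping $c_0$ into $c_0$ has separable range exactly when the induced operator does.
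\end{proof}

\begin{lemma}\label{l:restrict}
Let $\mathscr D$ be a separable subcategory of the category with morphism spaces $\QQ(c_0(\Gamma_x),c_0(\Gamma_y))$, where the sets $\Gamma_x$ are uncountable. After countably many points are deleted from each $\Gamma_x$, there are linear isometries $\pi\colon\mathscr D(x,y)\to\BB(c_0(\Gamma_x),c_0(\Gamma_y))$ which preserve identities and composition and satisfy $[\pi(a)]=a$. Moreover, $\mathscr D$ has an isometric representation on $c_0$.
\end{lemma}

\begin{proof}
Choose a countable set $\mathcal S$ of operators, containing the identities and closed under composition and rational linear combinations, whose classes form a dense subset of each $\mathscr D(x,y)$. Join two points of $\bigsqcup_x\Gamma_x$ if they index a non-zero entry of a member of $\mathcal S$. The components of this graph are countable, and each $S\in\mathcal S$ is the direct sum of its restrictions to them.

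For $S\in\mathcal S$ and $n\in\N$, choose $S_n\in[S]$ with $\norm{S_n}\le\norm{[S]}+1/n$. Delete the countably many components containing an index of a non-zero entry of some $S-S_n$. The restriction $S'$ of $S$ to what remains has norm $\norm{[S]}$. So $[S]\mapsto S'$ is well defined and extends by continuity to the required maps $\pi$.

Now select countably many of the remaining components, so that their union meets each $\Gamma_x$ in an infinite set and each $S'$ keeps its norm when restricted to that union. Restricting $\pi$ to it gives the last assertion.
\end{proof}

\subsection{Two counterexamples}
Put $\Sigma=\bigcup_{n\ge1}\{\pm1\}^n$, with the convention that $\sigma_i=0$ for $i>|\sigma|$. The next lemma allows us to force convergence by algebraic relations.

\begin{lemma}\label{l:null}
Let $(E_i)_{i\in\N}$, $(F_\sigma)_{\sigma\in\Sigma}$ and $(R_n)_{n\in\N}$ be bounded families of operators on $c_0(\Gamma)$ with $[F_\sigma E_i]=\sigma_i[R_{|\sigma|}]$ for all $\sigma$ and $i$. Then $\norm{R_n\delta_\gamma}\to0$ for almost all $\gamma\in\Gamma$.
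\end{lemma}

\begin{proof}
For almost all $\gamma$ we have $F_\sigma E_i\delta_\gamma=\sigma_iR_{|\sigma|}\delta_\gamma$ for all $\sigma$ and $i$. For finitely supported scalars $(\alpha_i)$, a suitable choice of signs gives
\[
 \sup_\sigma\norm{F_\sigma}\,\Bigl\|\sum_i\alpha_iE_i\delta_\gamma\Bigr\|\ge\limsup_n\norm{R_n\delta_\gamma}\sum_i|\alpha_i|.
\]
The upper limit must be zero, since $c_0(\Gamma)$ contains no copy of $\ell_1$.
\end{proof}

\begin{proposition}\label{p:CH}
There is a locally representable unital Banach algebra $\mathscr E$ of density $\cc$ whose realisability implies $\CH$.
\end{proposition}

\begin{proof}
Let $\Omega=(\can)^\N$. For $v\in\can$, $n\in\N$ and $\omega=(\omega_m)\in\Omega$, put
\[
 k_{v,n}(\omega)=\min\bigl(\{n\}\cup\{m:\omega_m|n=v|n\}\bigr).
\]
This is continuous in $\omega$ and non-decreasing in $n$, and it is bounded in $n$ exactly when $v$ is a coordinate of $\omega$. Let $d_{v,n}\in C(\Omega)$ be the indicator of $\{k_{v,n+1}\ne k_{v,n}\}$. Then
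\begin{equation}\label{e:d}
 d_{v,n}(\omega)=0\text{ for all large }n\iff v\in\{\omega_m:m\in\N\}.
\end{equation}

For $V\subseteq\can$, let $\Lambda_V$ be the set of symbols $\mathbf 1$, $\tau$, $e_{v,i}$ and $f_{v,\sigma}$, where $v\in V$, $i\in\N$ and $\sigma\in\Sigma$. Let $\mathscr E_V$ be the space of sums $\sum_{\alpha\in\Lambda_V}\varphi_\alpha\alpha$ with $\varphi_\alpha\in C(\Omega)$ and finite norm $\sum_\alpha\norm{\varphi_\alpha}$. Give it the $C(\Omega)$-bilinear product in which $\mathbf 1$ is the identity,
\[
 f_{v,\sigma}\,e_{v,i}=\sigma_i\,d_{v,|\sigma|}\,\tau,
\]
and all other products of two symbols different from $\mathbf 1$ are zero. Products of three such symbols vanish, so $\mathscr E_V$ is a Banach algebra. The algebra $\mathscr E=\mathscr E_{\can}$ has density $\cc$.

Every separable subalgebra lies in $\mathscr E_V$ for a countably infinite $V$. Let $\omega\in\Omega$ have each element of $V$ as a coordinate. Let $C(\Omega)$ act on $c_0(\Lambda_V)$ through evaluation at $\omega$, let $\mathbf 1$ act as the identity, and let the other symbols act by
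\[
 \tau\delta_{\mathbf 1}=\delta_\tau,\qquad f_{v,\sigma}\delta_{f_{v,\sigma}}=\delta_\tau,\qquad e_{v,i}\delta_{\mathbf 1}=\delta_{e_{v,i}}+\sum_\sigma\sigma_i\,d_{v,|\sigma|}(\omega)\,\delta_{f_{v,\sigma}},
\]
each of them annihilating all other unit vectors. The last sum is finite by \eqref{e:d}. These operators have norm one and satisfy the defining relations, so they give a contractive representation of $\mathscr E_V$. Testing on $\delta_{\mathbf 1}$ and on the vectors $\delta_{f_{v,\sigma}}$ shows that all coefficients of an element of its kernel vanish at $\omega$. The points $\omega$ under consideration are dense in $\Omega$, and the $c_0$-sum of the representations over a countable dense set of them is faithful. Hence $\mathscr E$ is locally representable.

Suppose that $\mathscr E$ is realisable. Lemma~\ref{l:functor} gives a bounded, injective, unital homomorphism $\theta\colon\mathscr E\to\QQ(c_0(\Gamma))$ with $\Gamma$ uncountable. By Lemma~\ref{l:restrict} we may assume that $\theta(\varphi\mathbf 1)=[\pi(\varphi)]$ for a bounded unital homomorphism $\pi\colon C(\Omega)\to\BB(c_0(\Gamma))$. Let $\Theta$ represent $\theta(\tau)\ne0$, and choose $\Gamma_1\subseteq\Gamma$ of cardinality $\aleph_1$ with $\Theta\delta_\gamma\ne0$ for $\gamma\in\Gamma_1$.

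Fix $\gamma\in\Gamma_1$ and a functional $\chi$ with $\chi(\Theta\delta_\gamma)\ne0$. Then $\mu(\varphi)=\chi(\pi(\varphi)\Theta\delta_\gamma)$ defines a non-zero measure on $\Omega$. The operator $\varphi\mapsto\varphi\mu$ is the composite of $\varphi\mapsto\pi(\varphi)\Theta\delta_\gamma$ with
\[
 c_0(\Gamma)\to C(\Omega)^*,\qquad u\mapsto\chi(\pi(\cdot)u).
\]
The latter operator is compact, because $C(\Omega)^*$ contains no copy of $c_0$ (see \cite[Section 2.4]{AK}). So the unit ball of $C(\Omega)$ is relatively compact in $L_1(|\mu|)$. If $\mu$ were atomless, the closure of this ball would contain a Rademacher sequence. Thus $\mu$ has an atom $\omega^\gamma$, and the factorisation yields $\eta_\gamma>0$ such that
\[
 \norm{\pi(\varphi)\Theta\delta_\gamma}\ge\eta_\gamma|\varphi(\omega^\gamma)|\qquad(\varphi\in C(\Omega)).
\]
Given $v\in\can$, apply Lemma~\ref{l:null} to bounded families of representatives of $\theta(e_{v,i})$ and $\theta(f_{v,\sigma})$, with $R_n=\pi(d_{v,n})\Theta$. We obtain $\gamma\in\Gamma_1$ with $d_{v,n}(\omega^\gamma)\to0$. By \eqref{e:d}, $v$ is a coordinate of $\omega^\gamma$. So $\aleph_1$ countable sets cover $\can$, which is $\CH$.
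\end{proof}

\begin{proposition}\label{p:objects}
Let $\CC$ have $\cc^+$ objects, with $\CC(x,x)=\BB(c_0)$ and with $\CC(x,y)$ the space of compact operators on $c_0$ for $x\ne y$, under the usual composition. Then $\CC$ has a faithful representation and morphism spaces of density at most $\cc$, but it is not realisable.
\end{proposition}

\begin{proof}
Only the last assertion needs proof. Let $P_n$ be the basis projections of $c_0$. Define $E_i\colon c_0\to c_0(\Sigma;c_0)$ by $E_iu=(\sigma_i(u-P_{|\sigma|}u))_\sigma$, and let $F_\sigma$ be the coordinate maps. Identifying $c_0(\Sigma;c_0)$ with $c_0$, we get contractions in $\BB(c_0)$ with $F_\sigma E_i=\sigma_i(\mathrm{Id}-P_{|\sigma|})$.

Suppose that spaces $X_x=X_{\A_x}$ realise $\CC$, and fix an object $o$. Choose operators $U_{x,n}\colon X_o\to X_x$ and $V_{x,n}\colon X_x\to X_o$ which map $c_0$ into $c_0$ and represent $P_n$. By Lemmas~\ref{l:functor} and \ref{l:null}, the distance from $1_A-U_{x,n}V_{x,n}1_A$ to $c_0$ tends to zero for almost all $A\in\A_x$. So the closed span $Y_x\subseteq X_x$ of $c_0$ and the ranges of the $U_{x,n}$ contains almost all $1_A$. By Lemma~\ref{l:proj} there is an operator $S_x\colon X_x\to Y_x$ which differs from the identity of $X_x$ by an operator with separable range.

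There are only $\cc$ sequences of operators $X_o\to\ell_\infty$, so $Y_x=Y_y$ for some $x\ne y$. Then $S_x\colon X_x\to X_y$ and $S_y\colon X_y\to X_x$ satisfy $[S_yS_x]=[\mathrm{Id}]$. This makes the identity of $c_0$ a product of compact operators, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
Let $\CC$ be realisable. Its morphism spaces have cardinality at most $\cc$ by Lemma~\ref{l:basic}. By Lemma~\ref{l:functor}, each separable subcategory maps injectively and boundedly into a category $\mathscr D$ as in Lemma~\ref{l:restrict}, and so it has a faithful representation. The implication (c)$\Rightarrow$(a) is Theorem~\ref{th:main} with $s=t=\emptyset$, (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is Proposition~\ref{p:CH}. The last assertion is Proposition~\ref{p:objects}.
\end{proof}

\section{Proof of Theorem \ref{th:posets}}\label{sec:posets}

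We need an order-theoretic lemma. Its proof combines the usual interpolation and guessing arguments, for which we claim no novelty.

\begin{lemma}\label{l:diamond}
Assume $\Diamond$, and let $(\PP,\preceq)$ be a poset of cardinality at most $\aleph_2$. There are sets $\kappa_p\subseteq\omega_1$ $(p\in\PP)$ such that $p\preceq q$ if and only if $\kappa_p\setminus\kappa_q$ is countable.
\end{lemma}

\begin{proof}
By the standard coding, $\Diamond$ guesses pairs consisting of a subset of $\omega_1$ and a function $\omega_1\times\omega_1\to2$. It thus provides sets $S_\alpha\subseteq2^\alpha$ such that, for every family $(\eta^\xi)_{\xi<\omega_1}$ in $2^{\omega_1}$ and every $U\subseteq\omega_1$, the equality $S_\alpha=\{\eta^\xi|\alpha:\xi\in U\cap\alpha\}$ holds for stationarily many $\alpha<\omega_1$.

Let the underlying set of $\PP$ be an ordinal at most $\omega_2$, with $<$ denoting the order of ordinals. Fix distinct $\eta_p\in2^{\omega_1}$ and, for $p>0$, surjections $e_p\colon\omega_1\to p$. We define $\kappa_p$ by recursion. Say that $q<p$ \emph{decides} $(p,\alpha)$ if either $q\prec p$ and $\alpha\in\kappa_q$, or $p\prec q$ and $\alpha\notin\kappa_q$. If $e_p(\xi)$ decides $(p,\alpha)$ for some $\xi<\alpha$, take the least such $\xi$, and put $\alpha\in\kappa_p$ exactly when $\alpha\in\kappa_{e_p(\xi)}$. Otherwise put $\alpha\in\kappa_p$ exactly when $\eta_p|\alpha\in S_\alpha$.

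We check by induction on the larger ordinal that comparable elements satisfy the required inclusion modulo countable sets. Let $q=e_p(\xi)\prec p$, and let $\alpha\in\kappa_q\setminus\kappa_p$ with $\alpha>\xi$. Then $q$ decides $(p,\alpha)$ but was overruled by some $q'=e_p(\xi')$ with $\xi'<\xi$, $p\prec q'$ and $\alpha\notin\kappa_{q'}$. There are countably many such $q'$, and each $\kappa_q\setminus\kappa_{q'}$ is countable by induction. So $\kappa_q\setminus\kappa_p$ is countable. The case $p\prec e_p(\xi)$ is symmetric.

Now let $p\not\preceq q$. Enumerate the ordinals up to and including $\max\{p,q\}$ as $(u_\xi)_{\xi<\omega_1}$, allowing repetitions, and put $Q_\alpha=\{u_\xi:\xi<\alpha\}$. For all $\alpha$ in a closed unbounded set, $Q_\alpha$ contains $p$ and $q$, it contains $e_u(\xi)$ whenever $0\ne u\in Q_\alpha$ and $\xi<\alpha$, and $u\mapsto\eta_u|\alpha$ is injective on $Q_\alpha$. For uncountably many of these $\alpha$,
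\[
 S_\alpha=\{\eta_u|\alpha:u\in Q_\alpha,\ p\preceq u\}.
\]
For such an $\alpha$, we show by induction on $u\in Q_\alpha$ that $\alpha\in\kappa_u$ if and only if $p\preceq u$. If $S_\alpha$ was used in the definition, this is immediate. If a deciding element $u'\prec u$ was used, then $\alpha\in\kappa_u$ and $p\preceq u'\prec u$. If a deciding element $u'\succ u$ was used, then $\alpha\notin\kappa_u$ and $p\not\preceq u'$, so $p\not\preceq u$. In particular, $\alpha\in\kappa_p\setminus\kappa_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:posets}]
(i) Apply Theorem~\ref{th:main} to $\CC=\R$ and the sets $\kappa_p$ of Lemma~\ref{l:diamond}. Since $\Diamond$ implies $\CH$, the additional assumption gives $2^\cc=\aleph_2$. Conversely, distinct elements of a realisable poset have distinct almost disjoint families, and there are at most $2^\cc$ such families.

(ii) Sufficiency is \cite[Theorem 1.1]{Acu}. For necessity, let $u$ be the greatest element, and let $Y_p$ be the range of $\iota_{p,u}$. If $p\le q$, then $Y_p\subseteq Y_q$. If $Y_p\subseteq Y_q$, then $\iota_{q,u}^{-1}\iota_{p,u}$ has non-separable range, so $p\le q$. Thus $\PP$ order-embeds into the power set of $X_{\A_u}$, a set of cardinality $\cc$.
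\end{proof}

\section{Applications}\label{sec:app}

\subsection{Complex scalars}
An operator between the complex spaces $C_0(K_\A;\mathbb C)$ and $C_0(K_\B;\mathbb C)$ is uniquely of the form $T_1+iT_2$ with $T_1,T_2$ real, and it has separable range exactly when $T_1$ and $T_2$ do. Hence the complex quotient spaces are the complexifications of the real ones. Theorem~\ref{th:posets} therefore holds over $\mathbb C$, and Theorem~\ref{th:main} holds for the complexification of $\CC$, with different constants in the norm estimates. In the characterisation, one further condition appears.

\begin{corollary}
Assume $\CH$. A complex unital Banach algebra is isomorphic to $\QQ(C_0(K_\A;\mathbb C))$ for some almost disjoint family $\A$ if and only if it has density at most $\cc$, it has a bounded conjugate-linear automorphism of order two, and each of its separable closed unital subalgebras has a bounded, faithful, unital representation on complex $c_0$.
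\end{corollary}

\begin{proof}
The conditions hold for the complexification of a realisable real algebra, by Theorem~\ref{th:char}. Conversely, an algebra satisfying them is the complexification of the real algebra of fixed points of the automorphism. That algebra is locally representable, since complex $c_0$ is isomorphic to real $c_0$ as a real space. So Theorem~\ref{th:char} applies.
\end{proof}

\subsection{Examples of quotient algebras}
Strongly closed bounded convex sets of operators on $c_0$ are Polish, and they contain their barycentres by the Hahn--Banach theorem. Regularity also holds when the morphism spaces are separable, because measures can then be pulled back by the Lusin--Souslin theorem and integrated in the sense of Bochner. It passes to countable $\ell_\infty$-products of algebras with uniformly bounded regular representations, acting on the $c_0$-sum. We record some non-separable instances.

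\begin{corollary}
In ZFC, every strongly closed unital subalgebra of $\BB(c_0)$ is realisable, and the complex algebras $H^\infty(\mathbb D)$ and $M(\mathbb T)$ have the form $\QQ(C_0(K_\A;\mathbb C))$. Under $\CH$, every norm-closed unital subalgebra of $\BB(c_0)$ is realisable, and so is $C(L)$ for every non-empty compact Hausdorff space $L$ of weight at most $\cc$; in particular, so is $\ell_\infty/c_0$.
\end{corollary}

\begin{proof}
The first assertion is case (A) of Theorem~\ref{th:main}. The algebra $H^\infty(\mathbb D)$ is the complexification of its subalgebra of functions which are real on $(-1,1)$, and this acts diagonally on $c_0$ by evaluation at the rational points of that interval. The measure algebra $M(\mathbb T)$ is the complexification of the algebra of measures with real Fourier coefficients, which acts diagonally on $c_0(\mathbb Z)$. Both actions are faithful, and the images of the unit balls are strongly compact by the theorems of Montel and Banach--Alaoglu. The remaining assertions follow from case (B), since a separable subalgebra of $C(L)$ is normed by countably many point evaluations.
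\end{proof}

We end with the limits of the method. Our realisations are isomorphic ones, and we do not obtain in general the isometric multiplicative splitting which \cite[Theorem 1.5]{Acu} provides for the algebras treated there. We also do not know whether $\CH$ can replace $\Diamond$ in Theorem~\ref{th:posets}.

\end{document}
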